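\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{fullpage}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\bth}{\bm{\theta}}

\title{A Short Proof for Edge-Weighted Online Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that edge-weighted online bipartite matching with free disposal admits a $0.537$-competitive algorithm. This implies the $0.5368$ theorem of Blanc and Charikar (FOCS 2021). Their proof, like the recent proofs of $0.556$, keeps a probability distribution for every weight level, draws on the theory of negative association, and comes with computer calculations.

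Our analysis follows only the expected weight held by each offline vertex. It rests on a \emph{lag inequality}: the gain from a new edge can be measured against the value the vertex had some time ago, rather than its current value. One coupling proves this inequality, and one induction turns it into a competitive ratio. No outside theorem is used, and the constants can be checked by hand.
\end{abstract}

\section{Introduction}

In online bipartite matching, one side of a graph is known from the start, and each vertex of the other side must be assigned when it arrives. Karp, Vazirani and Vazirani \cite{KVV90} showed that the best competitive ratio without weights is $1-1/e$. Aggarwal et al.\ \cite{AGKM11} obtained the same ratio with weights on the offline vertices.

Display advertising calls for weights on the edges. Feldman et al.\ \cite{FKMMP09} studied this problem with \emph{free disposal}, which lets an offline vertex accept many edges and keep the heaviest. Greedy is $0.5$-competitive in this model. Fahrbach, Huang, Tao and Zadimoghaddam \cite{FHTZ20} reached $0.5086$ by introducing \emph{online correlated selection} (OCS), and Blanc and Charikar \cite{BC21} reached $0.5368$ with a multiway OCS.

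In this work we reprove the theorem of Blanc and Charikar, with ratio $0.537$, in about four pages. Our rounding rule is a variant of known ones \cite{BC21,HPYZ26}. The simplification comes from the analysis, which works directly with expected weights.

\subsection{Related work}

Shin and An \cite{SA21} and Gao et al.\ \cite{GHHNYZ21} improved on \cite{FHTZ20} concurrently with \cite{BC21}, the latter reaching $0.519$. Recently, Farhadi and Hajiaghayi \cite{FH26a} and Huang, Patton, Yang and Zhao \cite{HPYZ26} independently obtained $0.556$, and a revision of the former paper reports $0.6$ \cite{FH26b}. Our ratio does not match these recent ones. Mehta \cite{Meh13} surveys the wider area.

\subsection{Problem definition: Matching with free disposal}

A finite set $L$ of offline vertices is given. In round $j=1,\ldots,n$, online vertex $j$ reveals a weight $w_{ij}\ge 0$ for each $i\in L$, with weight $0$ standing for a missing edge. The algorithm then assigns $j$ to an offline vertex or discards it. Each offline vertex earns the largest weight assigned to it. The input is fixed before the algorithm makes any random choices. An algorithm is \emph{$\Gamma$-competitive} if, on every input, its expected total earnings are at least $\Gamma$ times the maximum weight of a matching.

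\section{Lagged values: Motivation and algorithm overview}
\label{sec:overview}

Following \cite{FHTZ20,BC21}, our algorithm has two components. In round $j$, a deterministic component looks at the weights revealed so far and picks \emph{shares} $x_{ij}\ge0$ with $\sum_i x_{ij}\le1$. A randomized component sees only the shares and picks the winner. Random variables are written in {\bf boldface}.

\subsection{Why does a lag help?}

This subsection is motivation only. Fix an offline vertex and let $V_j$ be the expected weight it holds after round $j$. Suppose that in round $j$ it receives share $x$ of an edge of weight $w$. Independent rounding gives
\[
    V_j-V_{j-1}\ \ge\ x\,(w-V_{j-1}).
\]
A primal--dual analysis divides each gain between the offline vertex and the online vertex. An even split yields the ratio $0.5$. For a ratio $\Gamma>0.5$, both sides need a $\Gamma$ fraction of the gain.

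Suppose we could replace $V_{j-1}$ on the right by $V_m$ for an earlier round $m$. Every gain made after round $m$ would then earn a small rebate in round $j$. The offline vertex could accept less than half of a new gain, and let later rebates bring its part up to $\Gamma$. In our algorithm that part starts as low as $0.452$ and grows to $0.537$.

\subsection{The selection rule}

To create a lag, we favor vertices that have been out of the competition for a long time, since what they hold was won long ago. Each vertex wakes up in random rounds and can win only when awake. It carries a number $\bu\in(0,1]$ that shrinks while it sleeps, and small numbers tend to win. Figure~\ref{fig:select} gives the rule. A vertex never learns whether it won, so the tickets of different vertices are independent.

\begin{figure}[ht]
\begin{tcolorbox}[colback=white,arc=1mm,boxrule=0.25mm]
\textsc{Select}

\smallskip
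Each offline vertex has its own variables $\bxi_0,\bxi_1,\ldots$ and $\bet_1,\bet_2,\ldots$, all independent and uniform on $(0,1]$.
\begin{enumerate}
    \item \textbf{Initialization:} Each vertex sets $\bu_1\leftarrow\bxi_0$.
    \item In round $j$, a vertex with share $x_j$ computes $s_j=\min(4x_j,1)$.
    \begin{enumerate}
        \item \textbf{Sleep:} If $\bxi_j\le 1-s_j$, it sets $\bu_{j+1}\leftarrow(1-s_j)\,\bu_j$.
        \item \textbf{Wake:} Otherwise it sets $\bu_{j+1}\leftarrow\bxi_j$. If in addition $\bet_j\le e^{-s_j\bu_j}$, it submits the \emph{ticket} $(s_j/x_j)\,\bu_j$.
    \end{enumerate}
    \item \textbf{Choose a winner:} Assign $j$ to the vertex with the smallest ticket of round $j$, breaking ties in a fixed order. If there is no ticket, discard $j$.
\end{enumerate}
\end{tcolorbox}
\caption{The randomized component.}
\label{fig:select}
\end{figure}

\section{Organization of the proof}

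Section~\ref{sec:comparison} discusses earlier proofs and Section~\ref{sec:prelim} fixes notation. The sections after that prove the following.

\begin{theorem}
\label{thm:main}
Edge-weighted online bipartite matching with free disposal admits a randomized algorithm with competitive ratio $\Gamma=0.537$.
\end{theorem}

\begin{itemize}
    \item Section~\ref{sec:ratio} states the lag inequality, gives the deterministic component, and deduces Theorem~\ref{thm:main}. Two elementary estimates are checked in Appendix~\ref{sec:estimates}.
    \item Section~\ref{sec:lag} proves the lag inequality.
\end{itemize}

\section{Comparison to earlier proofs}
\label{sec:comparison}

\subsection{The work of Blanc and Charikar}

The proof in \cite{BC21} reduces matching to a continuous OCS, then to a discrete OCS, and then to a negatively associated sequence of win probabilities. It maintains a distribution at each weight level, builds a tournament from a coupling theorem of M\"uller and R\"uschendorf \cite{MR01}, and verifies the required conditions by computer.

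We take from \cite{BC21} the central idea of the selection rule: each vertex runs a private reset process and grows stronger with the time since its last reset. Choosing shares by water filling against dual variables also follows \cite{DHKMY16,BC21}.

\subsection{The work of Huang et al.}

The closest proof to ours is that of \cite{HPYZ26}. It removes the tournament by mapping the ages of a Poisson process to exponential clocks, and \textsc{Select} is a variant of that generator. We read the age at the start of the round and give sleeping vertices no clock. We also replace their quantile transform by the attenuation factor $e^{-s_j\bu_j}$, a device taken from Lee and Singla \cite[Theorem~A.2]{LS18}.

Huang et al.\ prove that their clocks are negatively associated, using the van den Berg--Kesten--Reimer inequality. They pass to independent competitors by submodular dominance \cite{QS22}, and then analyze a potential on measures over ages, with one measure for each weight level. In our proof, a direct coupling replaces the first two steps and a recurrence for the numbers $V_j$ replaces the third. These two replacements are what is new here.

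\subsection{The work of Farhadi and Hajiaghayi}

The proof in \cite{FH26a} keeps the tournament of \cite{BC21}, tracks an age distribution at each weight level, and verifies the tournament's feasibility by computer. To show that dual variables increase, it decomposes each state by the time since a reset. Our formula \eqref{eq:alpha} is similar in spirit. We know the revision \cite{FH26b} only through its statement, so this comparison does not cover its proof.

\section{Preliminaries}
\label{sec:prelim}

We write $(z)_+=\max(z,0)$, and $\Ind[B]$ for the indicator of an event $B$. When discussing one offline vertex we omit its index $i$. Let $\bM_j$ be the largest weight it wins in rounds $1,\ldots,j$, or $0$ if it wins nothing, and let $V_j=\E[\bM_j]$.

We set $s_0=1$, so every vertex counts as awake in a round $0$ that has no tickets. For $j\ge1$ and $0\le\ell\le j$, the probability of sleeping through rounds $\ell,\ldots,j-1$ is
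\[
    q_{\ell,j}=\prod_{r=\ell}^{j-1}(1-s_r).
\]
When the round $j$ is fixed, we abbreviate $w_{ij},x_j,s_j,q_{\ell,j}$ to $w,x,s,q_\ell$. We have $0=q_0\le q_1\le\cdots\le q_j=1$. Hence each $u\in(0,1]$ determines a unique round $m(u)\in\{0,\ldots,j-1\}$ with
\[
    q_{m(u)}<u\le q_{m(u)+1}.
\]
If $x>0$, we also write $\kappa=s/x=\min(4,1/x)$.

\section{From the lag inequality to a competitive ratio}
\label{sec:ratio}

The following lemma, proved in Section~\ref{sec:lag}, is all we need to know about \textsc{Select}.

\begin{lemma}[Lag inequality]
\label{lem:lag}
Run \textsc{Select} on any deterministic sequence of shares. Fix an offline vertex and a round $j$ in which $x>0$. Let $\bth=\min(1,\bt/\kappa)$, where $\bt$ is exponential with mean $1$. Then
\[
    V_j-V_{j-1}\ \ge\ s\,\E\big[\bth\,(w-V_{m(\bth)})\big].
\]
\end{lemma}

Put $\phi(h)=\int_0^h te^{-t}\,dt=1-(1+h)e^{-h}$. Integrating over $\bt$ and using $s=x\kappa$ gives
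\begin{equation}
\label{eq:moments}
    s\,\E[\bth]=x\,(1-e^{-\kappa})
    \qquad\text{and}\qquad
    s\,\E\big[\bth\,\Ind[\bth\le q]\big]\ge x\,\phi(\kappa q)\quad\text{for } q\in[0,1].
\end{equation}

\subsection{Dual updates}

The part of a past gain that belongs to the offline vertex is given by
\[
    g(q)=\Gamma-\frac{(q-0.15)_+}{10},\qquad \Gamma=0.537.
\]
This function is nonincreasing and $\frac1{10}$-Lipschitz, with $g(0)=\Gamma$ and $g(1)=0.452$. Appendix~\ref{sec:estimates} checks two further properties.

\begin{lemma}
\label{lem:g}
Let $x\in(0,1]$ and $q\in[0,1]$. With $s=\min(4x,1)$, $\kappa=s/x$ and $c=\Gamma/(1-e^{-\kappa})$,
\begin{align}
    1-(1-x)\,g(1-s)&\ \ge\ c, \label{eq:new}\\
    x\Gamma+(1-x)\,g\big((1-s)q\big)-g(q)&\ \le\ c\,x\,\phi(\kappa q). \label{eq:old}
\end{align}
\end{lemma}

In round $j$ the algorithm chooses the shares and a dual variable $\beta_j\ge0$ for the online vertex. Each offline vertex then records a \emph{gain} $\delta_j$ and updates its dual variable to $\alpha_j$, starting from $\alpha_0=0$. These two numbers are defined by the equations
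\begin{align}
    \alpha_j&=\sum_{\ell=1}^{j} g(q_{\ell,j+1})\,\delta_\ell, \label{eq:alpha}\\
    \delta_j&=\alpha_j-\alpha_{j-1}+x\,\beta_j. \label{eq:delta}
\end{align}
To solve them, let $A(x)=\sum_{\ell=1}^{j-1}g\big((1-s)q_\ell\big)\,\delta_\ell$, where $s=\min(4x,1)$. Then $A(0)=\alpha_{j-1}$, and the solution is
\begin{equation}
\label{eq:solved}
    \delta_j=\frac{A(x)-A(0)+x\,\beta_j}{1-g(1-s)},
    \qquad
    \alpha_j=A(x)+g(1-s)\,\delta_j.
\end{equation}
If all earlier gains are nonnegative, then $A(x)\ge A(0)$. By induction, $\delta_j\ge0$ and $\alpha_j\ge\alpha_{j-1}$ in every round.

\subsection{Determining the shares}

\begin{lemma}
\label{lem:shares}
In each round $j$ there are shares $x_{ij}$ and a number $\beta_j\ge0$ with the following properties.
\begin{enumerate}
    \item For every $i\in L$ we have $\alpha_{ij}+\beta_j\ge\Gamma w_{ij}$, with equality if $x_{ij}>0$.
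    \item If $\beta_j>0$, then $\sum_i x_{ij}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:solved}, $\alpha_{ij}+\beta_j$ is an affine function of $\beta_j$ with slope at least $1$, and its coefficients are continuous in the share $x$ of vertex $i$. So it equals $\Gamma w_{ij}$ for exactly one real value $\beta_j=b_i(x)$, and $b_i$ is continuous. Over the compact set of share vectors, choose one maximizing $\sum_i\int_0^{x_{ij}}b_i(x)\,dx$, and set $\beta_j=\max_i\,(b_i(x_{ij}))_+$.

Since $\beta_j\ge b_i(x_{ij})$, the inequality in the first property holds. Suppose $x_{ij}>0$ and $b_i(x_{ij})<\beta_j$. We could then increase the objective by taking a little share from $i$, and either giving it to a vertex attaining the maximum (if $\beta_j>0$) or dropping it (if $\beta_j=0$). This proves the equality. If $\beta_j>0$ and $\sum_i x_{ij}<1$, we could increase the objective by raising the share of a vertex attaining the maximum.
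\end{proof}

Figure~\ref{fig:match} gives the complete algorithm. Its shares do not depend on any random choice, so Lemma~\ref{lem:lag} applies.

\begin{figure}[ht]
\begin{tcolorbox}[colback=white,arc=1mm,boxrule=0.25mm]
\textsc{LagMatch}

\smallskip
When online vertex $j$ arrives:
\begin{enumerate}
    \item \textbf{Shares:} Choose $(x_{ij})_{i\in L}$ and $\beta_j$ deterministically as in Lemma~\ref{lem:shares}.
    \item \textbf{Update:} Compute $\delta_{ij}$ and $\alpha_{ij}$ for each $i\in L$ by \eqref{eq:solved}.
    \item \textbf{Match:} Run round $j$ of \textsc{Select} on these shares.
\end{enumerate}
\end{tcolorbox}
\caption{The algorithm of Theorem~\ref{thm:main}.}
\label{fig:match}
\end{figure}

\begin{remark}
After $j$ rounds each offline vertex stores $O(j)$ numbers. For $\beta_j\ge0$, the value of $\alpha_j$ in \eqref{eq:solved} is nondecreasing in $x$, so each $(b_i)_+$ is nonincreasing. The shares can therefore be found by ordinary water filling, which is a search over the single number $\beta_j$. As in \cite{BC21}, we treat this search as exact.
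\end{remark}

\subsection{Reverse weak duality}

Let $v_j=\delta_1+\cdots+\delta_j$ be the total recorded gain of an offline vertex. We show that the vertex really earns this much.

\begin{lemma}
\label{lem:earned}
For every offline vertex and every $j$, we have $V_j\ge v_j$.
\end{lemma}

\begin{proof}
Let $S_j=V_j-v_j$, so that $S_0=0$. We prove by induction that
\begin{equation}
\label{eq:surplus}
    S_j\ \ge\ (1-s_j)\,S_{j-1}\ \ge\ 0.
\end{equation}
If $x=0$, then neither $V$ nor $v$ changes in round $j$. So assume $x>0$.

We first show that $v$ satisfies the lag inequality in reverse. By Lemma~\ref{lem:shares}, $\beta_j=\Gamma w-\alpha_j$, so \eqref{eq:delta} becomes $\delta_j=x\Gamma w+(1-x)\alpha_j-\alpha_{j-1}$. Expanding both dual variables by \eqref{eq:alpha} gives
\[
    \big(1-(1-x)g(1-s)\big)\,\delta_j
    = x\Gamma\,(w-v_{j-1})+\sum_{\ell=1}^{j-1}\Big(x\Gamma+(1-x)\,g\big((1-s)q_\ell\big)-g(q_\ell)\Big)\,\delta_\ell .
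\]
All gains are nonnegative, so we may apply Lemma~\ref{lem:g} to both sides and divide by $c$. Together with \eqref{eq:moments}, this yields
\begin{align*}
    \delta_j&\le x\,(1-e^{-\kappa})(w-v_{j-1})+\sum_{\ell=1}^{j-1}x\,\phi(\kappa q_\ell)\,\delta_\ell\\
    &\le s\,\E\Big[\bth\,\Big(w-v_{j-1}+\sum_{\ell=1}^{j-1}\Ind[\bth\le q_\ell]\,\delta_\ell\Big)\Big]
    \ =\ s\,\E\big[\bth\,(w-v_{m(\bth)})\big].
\end{align*}
The last step holds because $\bth\le q_\ell$ exactly when $\ell>m(\bth)$. Subtracting this bound from Lemma~\ref{lem:lag}, we get
\[
    S_j-S_{j-1}\ \ge\ -s\,\E\big[\bth\,S_{m(\bth)}\big].
\]
For any $u\in(0,1]$ and $m=m(u)$, the induction hypothesis gives $u\,S_m\le q_{m+1}S_m\le S_{j-1}$. The expectation is therefore at most $S_{j-1}$, which proves \eqref{eq:surplus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:earned}, equation \eqref{eq:delta}, and the second property in Lemma~\ref{lem:shares}, the expected earnings satisfy
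\[
    \sum_{i}V_{in}\ \ge\ \sum_{i}\sum_{j}\delta_{ij}
    \ =\ \sum_i\alpha_{in}+\sum_j\beta_j\sum_i x_{ij}
    \ =\ \sum_i\alpha_{in}+\sum_j\beta_j .
\]
All terms on the right are nonnegative, and $\alpha_{in}+\beta_j\ge\alpha_{ij}+\beta_j\ge\Gamma w_{ij}$ for every pair $(i,j)$. Summing over the edges of a maximum-weight matching shows that the right side is at least $\Gamma$ times its weight.
\end{proof}

\section{Proof of the lag inequality}
\label{sec:lag}

We first describe what a small value of $\bu_j$ says about the past.

\begin{lemma}[Conditioning deletes tickets]
\label{lem:delete}
Fix an offline vertex, a round $j$, and $u\in(0,1]$. Then $\Pr[\bu_j\le u]=u$. Moreover, consider the vertex's tickets in rounds $1,\ldots,j-1$. Their distribution conditioned on $\bu_j\le u$ can be obtained from an unconditioned run by deleting some tickets, including all those after round $m(u)$.
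\end{lemma}

\begin{proof}
Let $m=m(u)$. If $\ell$ is the last round before $j$ in which the vertex woke, then $\bu_j=q_{\ell+1}\bxi_\ell\in(q_\ell,q_{\ell+1}]$. Thus $\bu_j\le u$ fails if $\ell>m$ and holds if $\ell<m$. If $\ell=m$, it is equivalent to $\bxi_m\le u/q_{m+1}$. This last inequality is automatic when the vertex sleeps in round $m$, since $1-s_m=q_m/q_{m+1}$. Hence the event $\bu_j\le u$ is exactly
\[
    \bxi_m\le u/q_{m+1}\qquad\text{and}\qquad \bxi_r\le1-s_r\quad\text{for all } m<r<j.
\]
Its probability is $(u/q_{m+1})\cdot q_{m+1}=u$.

To condition on this event, take an unconditioned run and multiply each of these uniform variables by its upper bound. The tickets before round $m$ do not change. The ticket of round $m$ is kept or deleted, because lowering $\bxi_m$ can only put the vertex to sleep and does not affect $\bu_m$. The vertex now sleeps in all rounds $r$ with $m<r<j$.
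\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lag}]
Call the vertex $i$, and let $\bD=(w-\bM_{j-1})_+$. Then
\[
    V_j-V_{j-1}=\E\big[\bD\,\Ind[i\text{ wins round }j]\big].
\]
The variable $\bD$ is a function of the tickets of rounds $1,\ldots,j-1$. Deleting tickets of another vertex can only add to the rounds that $i$ wins, so it cannot increase $\bD$.

\medskip\noindent\textbf{The other vertices.}
Condition on all the randomness of $i$, and suppose that $i$ submits ticket $h$ in round $j$. For $k\ne i$, let $B_k$ be the event that $k$ submits a ticket of value at most $h$ in round $j$. This event is empty if $x_{kj}=0$. Otherwise, since $\bu_{kj}$ is uniform by Lemma~\ref{lem:delete},
\[
    \Pr[B_k]\ \le\ s_{kj}\int_0^{h x_{kj}/s_{kj}}e^{-s_{kj}u}\,du\ =\ 1-e^{-x_{kj}h}.
\]

Now also fix the randomness of every vertex except $k$. The variables $\bxi_{kj}$ and $\bet_{kj}$ are independent of the earlier rounds. Given their values, $B_k$ is either empty or of the form $\bu_{kj}\le u$. By Lemma~\ref{lem:delete}, conditioning on such an event only deletes earlier tickets of $k$. Therefore $\E[\bD\,\Ind[B_k]]\le\Pr[B_k]\,\E[\bD]$, and so
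\[
    \E\big[\bD\,\Ind[\text{not }B_k]\big]\ \ge\ e^{-x_{kj}h}\,\E[\bD].
\]
Vertex $i$ wins if no $B_k$ occurs. Each $B_k$ depends only on the randomness of $k$, so the last inequality lets us remove the indicators one at a time. Conditioned only on the randomness of $i$, we obtain
\[
    \E\big[\bD\,\Ind[i\text{ wins round }j]\big]
    \ \ge\ \E\Big[\bD\prod_{k\ne i}\Ind[\text{not }B_k]\Big]
    \ \ge\ e^{-(1-x)h}\,\E[\bD].
\]

\medskip\noindent\textbf{The vertex itself.}
We now average over the randomness of $i$. Given the earlier rounds, $i$ submits the ticket $\kappa\bu_j$ with probability $s\,e^{-x\kappa\bu_j}$. Take $\bth$ independent of the algorithm, and note that $\Pr[\bth\ge u]=e^{-\kappa u}$ for $u\in(0,1]$. It follows that
\begin{equation}
\label{eq:threshold}
    V_j-V_{j-1}\ \ge\ s\,\E\big[\bD\,e^{-\kappa\bu_j}\big]\ =\ s\,\E\big[\bD\,\Ind[\bu_j\le\bth]\big].
\end{equation}
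Finally, apply Lemma~\ref{lem:delete} to $i$, leaving the other vertices unchanged. Every round before $j$ that $i$ wins in the conditioned run is at most $m(u)$, and $i$ wins it in the unconditioned run too. Hence $\E[\bM_{j-1}\mid\bu_j\le u]\le V_{m(u)}$. Since $\bD\ge w-\bM_{j-1}$,
\[
    \E\big[\bD\,\Ind[\bu_j\le u]\big]\ \ge\ u\,(w-V_{m(u)})\qquad\text{for every }u\in(0,1].
\]
Using this in \eqref{eq:threshold} for each value of $\bth$ proves the lemma.
\end{proof}

\appendix

\section{Missing proofs from Section~\ref{sec:ratio}}
\label{sec:estimates}

We prove Lemma~\ref{lem:g}. The only numerical facts needed are $e^{-4}<0.019$ and $0.5<e^{-0.6}<0.55$.

\begin{proof}[Proof of \eqref{eq:new}]
If $x\le1/4$, then $s=4x$ and $\kappa=4$. By the Lipschitz bound,
\[
    (1-x)\,g(1-s)\le(1-x)(0.452+0.4x)\le0.452,
\]
while $c\le0.537/0.98<0.548$.

If $x>1/4$, then $g(1-s)=\Gamma$ and $\kappa=1/x<4$. Using $e^\kappa-1\ge\kappa+\kappa^2/2$ and then $\Gamma\le6/11$,
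\[
    c=\Gamma\Big(1+\frac1{e^\kappa-1}\Big)
    \le\Gamma\Big(1+\frac1\kappa-\frac1{2+\kappa}\Big)
    \le\Gamma\Big(\frac56+x\Big)
    \le1-(1-x)\Gamma. \qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:old}]
If $q\le0.15$, the left side is $0$. Otherwise put $h=\kappa q\le4$. Since $g((1-s)q)\le g(q)+xh/10$, the left side is at most
\[
    \frac{x}{10}\,\big(q-0.15+(1-x)h\big).
\]
If $x\le1/4$, then $q=h/4$, so $h>0.6$ and the bracket is at most $1.25h-0.15$. If $x>1/4$, then $q=xh$ and the bracket equals $h-0.15$. As $10c\ge5.37$, it suffices to show that
\[
    5.37\,\phi(h)\ \ge\
    \begin{cases}
        1.25h-0.15 & \text{for } 0.6\le h\le4,\\
        h-0.15 & \text{for } 0<h\le0.6.
    \end{cases}
\]

In the first range, the difference of the two sides has derivative $5.37\,he^{-h}-1.25$. This derivative is positive at $h=0.6$, increases up to $h=1$, and then decreases. So the difference is smallest at an endpoint, where
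\[
    5.37\,\phi(0.6)\ge5.37\cdot0.12>0.6
    \qquad\text{and}\qquad
    5.37\,\phi(4)\ge5.37\cdot0.905>4.85.
\]
In the second range, $\phi(h)/h^2=\int_0^1te^{-ht}\,dt$ is decreasing in $h$. The bound at $0.6$ therefore gives
\[
    5.37\,\phi(h)\ \ge\ \frac{h^2}{0.6}\ =\ h-0.15+\frac{(h-0.3)^2}{0.6}\ \ge\ h-0.15. \qedhere
\]
\end{proof}

\end{document}
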